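\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newenvironment{subproof}{\begin{proof}\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\PE}{\mathcal{P}(E)}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\covM}{\operatorname{cov}(\mathcal{M})}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\res}{\restriction}
\newcommand{\lh}{\operatorname{lh}}
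\newcommand{\dom}{\operatorname{dom}}
\newcommand{\zfc}{\mathsf{ZFC}}

\title[Failure of Pawlikowski's Theorem for $\gamma$-Covers]{Failure of Pawlikowski's Theorem for the Rothberger Game on $\gamma$-Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that two of the covering properties in the Scheepers diagram, $\sS_1(\Gamma,\sO)$ and $\sS_1(\Gamma,\Omega)$, are not characterized by their games. If $\covM=\cont$, there is a set of reals satisfying $\sS_1(\Gamma,\Omega)$ on which player I has a winning strategy in $G_1(\Gamma,\sO)$, and in $\zfc$ there is such a $T_1$ space. We identify the selection principle which does correspond to this game, and show that it also corresponds to the $k$-Rothberger and restricted Menger games on $\gamma$-covers. In the other direction, we prove that $\sS_{\fin}(\Gamma,\Omega)$ and, for regular spaces, the strong $\gamma$-property are characterized by their games. The last result answers a question of Tsaban.
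\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Throughout, $X$ is an infinite topological space and $\sO$ is the set of its open covers. A family of proper open subsets of $X$ is an {\em $\omega$-cover} if each finite subset of $X$ is contained in one of its members. It is a {\em $\gamma$-cover} if it is infinite and each point lies in almost all (that is, all but finitely many) of its members. We write $\Omega$ and $\Gamma$ for these two classes, so that $\Gamma\subseteq\Omega\subseteq\sO$.

Let $\sA$ and $\sB$ be classes of covers. In round $n$ of the game $G_1(\sA,\sB)$, player I plays some $\sU_n\in\sA$ and player II picks one member of $\sU_n$. The run is won by II if the family of all the sets picked belongs to $\sB$. In $G_{\fin}(\sA,\sB)$ player II picks finitely many members of $\sU_n$. Thus $G_1(\sO,\sO)$ is the Rothberger game and $G_{\fin}(\sO,\sO)$ is the Menger game. There are also intermediate games. In $G_f(\sA,\sB)$, where $f\colon\omega\to\omega\setminus\{0\}$, player II picks $f(n)$ sets in round $n$. In the {\em restricted Menger game} $G^*_{\fin}(\sA,\sB)$ of Crone, Fishman, Hiers, and Jackson \cite{CFHJ}, player II names a positive integer before seeing $\sU_n$, and then picks that many sets. We say that a player {\em wins} a game if that player has a winning strategy. From the definitions,
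\begin{align*}
\text{I wins } G^*_{\fin}(\Gamma,\sO)&\Rightarrow \text{I wins } G_f(\Gamma,\sO)\\
&\Rightarrow \text{I wins } G_1(\Gamma,\sO)\Rightarrow \text{I wins } G_1(\Gamma,\Omega).
\end{align*}

The selection principle $\sS_1(\sA,\sB)$ says that for any sequence of covers $\sU_n\in\sA$ there are $U_n\in\sU_n$ with $\{U_n: n\in\omega\}\in\sB$. The principle $\sS_{\fin}(\sA,\sB)$ allows finitely many sets from each $\sU_n$. If a principle fails, then I wins the corresponding game by playing a fixed sequence of covers. When the converse holds as well, we say the principle is {\em characterized by its game}.

Our main results, Theorems~\ref{zfc} and~\ref{reals}, give spaces which satisfy $\sS_1(\Gamma,\Omega)$ and on which I wins $G_1(\Gamma,\sO)$. Hence neither $\sS_1(\Gamma,\Omega)$ nor $\sS_1(\Gamma,\sO)$ is characterized by its game. The first space is $T_1$ and is defined explicitly in $\zfc$. The second is a set of reals. For it we assume $\covM=\cont$, that is, the real line is not a union of fewer than $\cont$ meager sets. This follows from the continuum hypothesis and from Martin's axiom.

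These examples break a pattern which goes back to Hurewicz \cite{Hurewicz}, who proved that the Menger property $\sS_{\fin}(\sO,\sO)$ is characterized by its game. Pawlikowski \cite{Pawlikowski} proved the same for the Rothberger property $\sS_1(\sO,\sO)$. These are two of the eleven properties built from $\Gamma$, $\Omega$, and $\sO$ which make up the Scheepers diagram \cite{ScheepersI}, \cite{JMSS}. Game characterizations are also known for $\sS_1(\Omega,\Gamma)$ \cite{Reclaw}, the Hurewicz property \cite{ScheepersI}, $\sS_1(\Omega,\Omega)$ and $\sS_{\fin}(\Omega,\Omega)$ \cite{ScheepersIII}, and the Scheepers property \cite{BKS}. For $\sS_1(\Gamma,\Gamma)$ one simply makes a selection at every node of a strategy. The survey \cite{TsabanSurvey} records the equivalence as holding throughout the diagram, but we have found no proof in the literature for the other three properties, $\sS_1(\Gamma,\sO)$, $\sS_1(\Gamma,\Omega)$, and $\sS_{\fin}(\Gamma,\Omega)$. Our examples show that it fails for the first two, and Theorem~\ref{sfin} shows that it holds for the third. Outside the diagram, selection principles were already known to differ from their games for tightness properties \cite{ScheepersIII}, \cite{ABD} and in lattices \cite{Mezabarba}. As in those examples, our player I wins by forcing II to follow a branch of a tree.

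Pawlikowski's theorem is used in \cite{CFHJ} to pass from a winning strategy for I in the Rothberger game to one in the restricted Menger game. For $\gamma$-covers that route is closed, but the conclusion survives. Theorem~\ref{inc} shows that I fails to win any one of $G_1(\Gamma,\sO)$, $G_f(\Gamma,\sO)$, and $G^*_{\fin}(\Gamma,\sO)$ exactly when the selections in $\sS_1(\Gamma,\sO)$ can always be made with increasing indices.

Finally, Tsaban asked whether the strong $\gamma$-property of Galvin and Miller \cite{GM} is characterized by its game (\cite[Problem 9.7]{TsabanStrong}, repeated in \cite{TsabanSurvey}). Theorem~\ref{strong} shows that it is, for all regular spaces.

It is convenient to work with indexed covers. A {\em $\gamma$-sequence} is a sequence $(U_m)$ of proper open subsets of $X$ such that each point lies in $U_m$ for almost all $m$. No set occurs infinitely often in a $\gamma$-sequence, so the terms of any tail form a $\gamma$-cover. Conversely, any sequence of distinct members of a $\gamma$-cover is a $\gamma$-sequence.

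\section{A Counterexample in ZFC} \label{sec:zfc}

Let $E=\{(k,m): k<m<\omega\}$. We call $(k,m)\in E$ an {\em edge} which {\em starts} at $k$ and {\em ends} at $m$, and we call subsets of $E$ {\em graphs}. Unless another topology is named, $\PE$ carries the product topology, in which it is a Cantor space. Let $E_n=\{(k,m)\in E: k<n\}$ and
\[
Z=\{x\subseteq E : x\cap E_n \text{ is finite for every } n\}.
\]
A {\em path} is a graph $\{(a_i,a_{i+1}): i\in\omega\}$, where $a_0<a_1<\cdots$. Both of our examples are subsets of $Z$, and I wins on both for the following reason.

\begin{lemma} \label{path}
Suppose $X\subseteq Z$ and every path is contained in a member of $X$. Give $X$ any topology in which the sets $U_e=\{x\in X: e\notin x\}$, $e\in E$, are open. Then I wins $G_1(\Gamma,\sO)$ on $X$ using only the sets $U_e$.
\end{lemma}

\begin{proof}
Every edge lies on a path, so $U_e\neq X$. As $X\subseteq Z$, each $(U_{(k,m)})_{m>k}$ is a $\gamma$-sequence. Let $a_0=0$. In round $i$ player I plays $\{U_{(a_i,m)}: m>a_i\}$, and lets $a_{i+1}>a_i$ be least such that II's reply is $U_{(a_i,a_{i+1})}$. A member of $X$ containing the path $\{(a_i,a_{i+1}): i\in\omega\}$ is not covered.
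\end{proof}

\begin{theorem} \label{zfc}
There is a $T_1$ space which satisfies $\sS_1(\Gamma,\Omega)$ and on which I wins $G_1(\Gamma,\sO)$. There is also a second countable $T_0$ space with these properties.
\end{theorem}

\begin{proof}
The space will be an ideal $Y\subseteq Z$ containing all paths. We make $Y$ large enough that $\gamma$-sequences converge uniformly on many compact sets. We keep it small enough that it can be covered using these sets, provided the choice from one cover may be postponed until infinitely many other choices have been made. The selection principle allows this, and the game does not.

Call a family of graphs {\em hereditary} if it is closed under subsets. Let $K\subseteq Z$ be nonempty, compact, and hereditary, and give $\omega+1$ the order topology. A {\em $K$-comb} is a sequence $t=(n_i,y_i)_{i\in\omega}$ of elements of $(\omega+1)\times K$ such that for every $i$:
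\begin{enumerate}
\item \label{c1} $n_i<n_{i+1}$ or $n_{i+1}=\omega$;
\item \label{c2} if $(k,m)\in y_i$, then $k\geq n_i$;
\item \label{c3} if $(k,m)\in y_0\cup\dots\cup y_i$ and $k\leq n_i$, then $m\leq n_{i+1}$.
\end{enumerate}
The failure of any of these is an open condition, so the $K$-combs form a compact subset of $((\omega+1)\times K)^\omega$. Put $u(t)=\bigcup_i y_i$. Since $n_i\geq i$, an edge starting at $k$ can belong only to $y_0,\dots,y_k$. Hence $u$ is continuous and takes values in $Z$. Its range $K^+$ is therefore a compact hereditary subset of $Z$. Taking $n_0=0$ and $n_1=\omega$ shows that $K\subseteq K^+$.

Let $K_0$ be the set of graphs with at most one edge, and let $K_{l+1}=K_l^+$. Every path is in $K_1$, as we see by taking $n_i=a_i$ and $y_i=\{(a_i,a_{i+1})\}$. Define $Y$ to be the set of finite unions of members of $\bigcup_l K_l$. Then $Y\subseteq Z$ is hereditary, closed under finite unions, and $\sigma$-compact.

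For $A,B\subseteq\PE$ write $A\vee B=\{x\cup y: x\in A,\ y\in B\}$. This is compact if $A$ and $B$ are. Let $\sL$ be the family of compact sets $L\subseteq Y$ such that every sequence in $L$ has a subsequence whose union is in $Y$. (These are the compact weakly bounded subsets of $(Y,\subseteq)$, in the terminology of \cite{LV}.) The family $\sL$ contains the singletons from $Y$, and it is closed under $\vee$ and under taking closed subsets.

Call $L\subseteq Z$ {\em bounded} if $\bigcup L\in Z$. Every $L\in\sL$ is bounded. Otherwise there would be an $n$, graphs $y_j\in L$, and distinct edges $e_j\in y_j\cap E_n$, and no subsequence of $(y_j)$ would have its union in $Z$. Note also:
\begin{equation} \label{conv}
\text{if $z_j\to z$ in a bounded set, then $z_j\cap E_n=z\cap E_n$ for almost all $j$.} \tag{$*$}
\end{equation}

\begin{lemma} \label{bdd}
Every bounded compact set $L\subseteq K_l$ belongs to $\sL$.
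\end{lemma}

\begin{subproof}
Let $(z_j)$ be a sequence in $L$. We may assume it converges to some $z\in L$. We build a $K_l$-comb with all $n_i$ finite, starting from $n_0=0$. Given $n_i$, use \eqref{conv} to choose $j_i$, larger than the earlier choices, with $z_{j_i}\cap E_{n_i}=z\cap E_{n_i}$. Then $y_i=z_{j_i}\setminus z$ is in $K_l$ and satisfies (\ref{c2}). Only finitely many edges of $y_0\cup\dots\cup y_i$ start at or before $n_i$, so some finite $n_{i+1}>n_i$ satisfies (\ref{c3}). Now $\bigcup_i y_i\in K_{l+1}$ and $\bigcup_i z_{j_i}\subseteq z\cup\bigcup_i y_i\in Y$.
\end{subproof}

An {\em $\sL$-cover} is a family of open subsets of $\PE$ such that each $L\in\sL$ is contained in one of them. Call $S\subseteq Y$ {\em selective} if for any $\sL$-covers $\sW_n$, $n\in\omega$, there are $W_n\in\sW_n$ with $S\subseteq\bigcup_n W_n$. Splitting $\omega$ into infinitely many infinite sets shows that a countable union of selective sets is selective. Call a compact set $K\subseteq Y$ {\em good} if $K\vee L$ is selective for every $L\in\sL$. Good sets are selective, since $\{\emptyset\}\in\sL$.

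\begin{lemma} \label{join}
If $K$ and $K'$ are good, then so is $K\vee K'$.
\end{lemma}

\begin{subproof}
Fix $L\in\sL$ and $\sL$-covers $\sW_n$. Partition $\omega$ into infinite sets $N_j$, $j\in\omega$. Let $\sV_j$ consist of all sets of the form
\[
\Bigl\{z\in\PE : K\vee\{z\}\subseteq\bigcup_{n\in N_j}W_n\Bigr\},
\]
where $W_n\in\sW_n$ for $n\in N_j$. These sets are open because $K$ is compact, and $\sV_j$ is an $\sL$-cover because $K$ is good. Since $K'$ is good, there are $V_j\in\sV_j$ which cover $K'\vee L$. The sets $W_n$ used to define the $V_j$ then cover $K\vee K'\vee L$.
\end{subproof}

The postponed choice occurs in the next lemma.

\begin{lemma} \label{sel}
$Y$ is selective.
\end{lemma}

\begin{subproof}
By Lemma~\ref{join} it is enough to show that each $K_l$ is good. The set $K_0$ is countable, so for $L\in\sL$ the set $K_0\vee L$ is a countable union of members of $\sL$. Thus $K_0$ is good.

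Suppose $K_l$ is good, and fix $L\in\sL$ and $\sL$-covers $\sW_n$. Let $S$ be the set of finite unions of members of $K_l$. By Lemma~\ref{join}, $S\vee L$ is a countable union of selective sets. So we can choose $W_n\in\sW_n$ for $n\geq1$ such that $O=\bigcup_{n\geq 1}W_n$ contains $S\vee L$.

Let $C$ be the set of $K_l$-combs $t$ with $\{u(t)\}\vee L\not\subseteq O$. As $L$ is compact, $C$ is closed, and hence compact. If some coordinate $n_i$ of a comb $t$ equals $\omega$, then $u(t)\in S$ by (\ref{c1}) and (\ref{c2}), so $t\notin C$. By compactness there are therefore $b_i<\omega$ such that $n_i\leq b_i$ for all combs in $C$. If $t\in C$ and $(k,m)\in u(t)$, then $(k,m)\in y_0\cup\dots\cup y_k$ and $k\leq n_k$, so $m\leq b_{k+1}$ by (\ref{c3}). Thus $u[C]$ is a bounded compact subset of $K_{l+1}$. By Lemma~\ref{bdd}, $u[C]\vee L\in\sL$, and so some $W_0\in\sW_0$ contains $u[C]\vee L$. Then $K_{l+1}\vee L\subseteq W_0\cup O$.
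\end{subproof}

Let $\tau$ be the topology on $Y$ generated by the sets $\{y\in Y: e\notin y\}$. It is second countable and $T_0$. Its open sets are hereditary, and they are relatively open in the product topology. Let $\tau'$ consist of the sets $U\setminus D$ with $U\in\tau$ and $D\subseteq Y$ countable. Since $\tau$ is hereditarily Lindel\"of, $\tau'$ is a topology, and it is clearly $T_1$. By Lemma~\ref{path}, I wins $G_1(\Gamma,\sO)$ for both topologies. As $\tau\subseteq\tau'$, it remains to verify $\sS_1(\Gamma,\Omega)$ for $\tau'$.

For each $n$ let $(U^n_m\setminus D^n_m)_m$ be a $\gamma$-sequence, with $U^n_m\in\tau$ and $D^n_m$ countable. Let $\{d_i: i\in\omega\}\subseteq Y$ contain all the sets $D^n_m$. Passing to tails, we may assume that every term of the $n$th sequence contains $d_0,\dots,d_n$.

Each $L\in\sL$ is contained in $U^n_m$ for some $m$. For otherwise we could pick $y_m\in L\setminus U^n_m$ for all $m$. The union $y$ of some subsequence is in $Y$, and since the $U^n_m$ are hereditary, $y$ lies outside infinitely many of them, which is impossible. So for each $n$ the sets $U^n_m$ are the traces on $Y$ of an $\sL$-cover. Applying Lemma~\ref{sel} on each of infinitely many disjoint infinite sets of indices, we get $g\in\omega^\omega$ such that every $y\in Y$ lies in $U^n_{g(n)}$ for infinitely many $n$.

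Let $F\subseteq Y$ be finite. Then $\bigcup F\in Y$, so there is an $n$ with $\bigcup F\in U^n_{g(n)}$ and $F\cap\{d_i: i\in\omega\}\subseteq\{d_0,\dots,d_n\}$. By heredity $F\subseteq U^n_{g(n)}$, and hence $F\subseteq U^n_{g(n)}\setminus D^n_{g(n)}$. So the selected sets form an $\omega$-cover.
\end{proof}

\section{A Counterexample in the Reals} \label{sec:reals}

We keep the notation $Y$ and $\sL$ from the last proof. With the product topology $Y$ contains a Cantor set, and so it does not satisfy $\sS_1(\Gamma,\sO)$ \cite{JMSS}. We will instead replace each $y\in Y$ by generic graphs containing it. The recursion follows the Luzin set constructions of \cite{JMSS}, but the notion of genericity depends on $y$.

The {\em level topology} on $Z$ has as a base the sets
\[
B(s,n)=\{x\in Z: x\cap E_n=s\},
\]
where $n\in\omega$ and $s\subseteq E_n$ is finite. We list these as $B_0,B_1,\dots$. With this topology $Z$ is a countable product of countable discrete spaces, and so is Polish. The level topology refines the product topology, and the unqualified word ``open'' still refers to the latter. For $y\in Z$ the set $Z_y=\{x\in Z: y\subseteq x\}$ is nonempty and level-closed, and we always give $Z_y$ the level topology.

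We say that $O\subseteq Z$ {\em reaches} $y$ if $O\cap Z_y\neq\emptyset$. In that case $O$ also reaches every subset of $y$. Note that $B(s,n)$ reaches $y\in Z$ iff $y\cap E_n\subseteq s$.

\begin{theorem} \label{reals}
Assume $\covM=\cont$. Then there is a subspace $X$ of the Cantor space which satisfies $\sS_1(\Gamma,\Omega)$ and on which I wins $G_1(\Gamma,\sO)$ using only clopen sets.
\end{theorem}

\begin{proof}
Call a sequence $(U_m)$ of open subsets of $\PE$ {\em admissible} if, whenever a level-open set $O$ reaches some $y\in Y$, the set $O\cap U_m$ reaches $y$ for almost all $m$. Subsequences of admissible sequences are admissible.

\begin{lemma} \label{thin}
Suppose $L\in\sL$ and the level-open set $O$ reaches every member of $L$. Given countably many admissible sequences, we can pass to subsequences so that $O\cap V$ reaches every member of $L$ whenever $V$ is a finite intersection of their terms.
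\end{lemma}

\begin{subproof}
We first show that if $(U_m)$ is admissible, then for almost all $m$ the set $O\cap U_m$ reaches every member of $L$. If not, there are $m_0<m_1<\cdots$ and $y_j\in L$ such that $O\cap U_{m_j}$ does not reach $y_j$. We may assume $y_j\to y\in L$. Some $B(s,n)\subseteq O$ reaches $y$, so by \eqref{conv} we may assume $y_j\cap E_n\subseteq s$ for all $j$. As $L\in\sL$, we may also assume that $y'=\bigcup_j y_j$ is in $Y$. Then $y'\cap E_n\subseteq s$, so $O$ reaches $y'$. For large $j$ the set $O\cap U_{m_j}$ therefore reaches $y'$, and hence $y_j$, a contradiction.

Now visit each of the given sequences infinitely often. Put $O_0=O$. At step $j$ choose a term $U$ of the sequence being visited, later than those already chosen from it, such that $O_{j+1}=O_j\cap U$ reaches every member of $L$. The chosen terms form the required subsequences.
\end{subproof}

\begin{lemma} \label{open}
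If $B=B(s,n)$ and $V\subseteq\PE$ is open, then there is an open set $W(B,V)\subseteq\PE$ whose trace on $Z$ is
\[
\{y\in Z: B \text{ does not reach } y, \text{ or } B\cap V \text{ reaches } y\}.
\]
\end{lemma}

\begin{subproof}
The set $B$ fails to reach $y$ iff $y$ has an edge in $E_n\setminus s$, which is an open condition. Suppose that $y\subseteq x\in B\cap V$. Choose a finite $D\subseteq E$ such that every graph agreeing with $x$ on $D$ is in $V$. If $y'\in Z$ agrees with $y$ on $D$ and $B$ reaches $y'$, then $x\cup y'$ agrees with $x$ on $D\cup E_n$. So $x\cup y'\in B\cap V$, and $B\cap V$ reaches $y'$.
\end{subproof}

To obtain $\omega$-covers we need selections which can absorb any finite number of generic points, one after another. Write $Y$ as an increasing union of compact sets $Y_r$ with $\emptyset\in Y_0$. A finite family $\sF$ of open sets is {\em $0$-large} if it is nonempty. It is {\em $(r+1)$-large} if, whenever $i\leq r$, $y\in Y_r$, and $B_i$ reaches $y$, there is an $r$-large $\sF'\subseteq\sF$ such that $B_i\cap\bigcap\sF'$ reaches $y$. A finite family with an $r$-large subfamily is $r$-large. Since $B_0$ reaches $\emptyset$, it follows that $(r+1)$-large families are $r$-large.

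\begin{lemma} \label{large}
Let $N\subseteq\omega$ be infinite, and let $(U^n_m)_m$ be admissible for each $n\in N$. For every $r$ there is a finite partial function $g$ from $N$ to $\omega$ such that $\sF_g=\{U^n_{g(n)}: n\in\dom g\}$ is $r$-large.
\end{lemma}

\begin{subproof}
We use induction on $r$, the case $r=0$ being trivial. Assume the lemma for $r$, and partition $N$ into infinite sets $N_{i,j}$ for $i\leq r$ and $j\in\omega$. Let $\sW_{i,j}$ consist of the sets $W(B_i,\bigcap\sF_g)$, where $g$ is finite, $\dom g\subseteq N_{i,j}$, and $\sF_g$ is $r$-large.

We claim that $\sW_{i,j}$ is an $\sL$-cover. Given $L\in\sL$, let $L'$ be the set of members of $L$ reached by $B_i$. It is closed, so $L'\in\sL$. Apply Lemma~\ref{thin} to $L'$, $B_i$, and the sequences indexed by $N_{i,j}$, and apply the inductive hypothesis to the resulting subsequences. This gives a $g$ such that $\sF_g$ is $r$-large and $B_i\cap\bigcap\sF_g$ reaches every member of $L'$. Hence $L\subseteq W(B_i,\bigcap\sF_g)$, as claimed.

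For each $i\leq r$, apply Lemma~\ref{sel} to the covers $\sW_{i,j}$, $j\in\omega$. By compactness, finitely many of the selected sets $W(B_i,\bigcap\sF_{g_{i,j}})$ cover $Y_r$. The finitely many functions $g_{i,j}$ obtained in this way, for all $i\leq r$, have disjoint domains. If $g$ is their union, then $\sF_g$ is $(r+1)$-large.
\end{subproof}

Call a family $\sH$ of open sets {\em rich} if it has an $r$-large finite subfamily for every $r$. For $F\subseteq Z$ put $\sH[F]=\{U\in\sH: F\subseteq U\}$.

\begin{lemma} \label{rich}
If $\sH$ is rich and $y\in Y$, then $\sH[\{x\}]$ is rich for comeagerly many $x\in Z_y$.
\end{lemma}

\begin{subproof}
Let $O_r$ be the union of the sets $\bigcap\sF$, where $\sF\subseteq\sH$ is $r$-large. It is open, and $\sH[\{x\}]$ is rich for all $x\in\bigcap_r O_r$. So it suffices to show that $O_r\cap Z_y$ is dense in $Z_y$. Suppose $B_i$ meets $Z_y$, and choose $q\geq\max\{i,r\}$ with $y\in Y_q$. Since $\sH$ has a $(q+1)$-large subfamily, it has a $q$-large subfamily $\sF$ such that $B_i\cap\bigcap\sF$ meets $Z_y$. This $\sF$ is $r$-large, so $B_i$ meets $O_r\cap Z_y$.
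\end{subproof}

We now construct $X=\{x_\alpha:\alpha<\cont\}$. By our hypothesis, the intersection of fewer than $\cont$ comeager subsets of a Polish space is dense. Let $(y_\alpha,i_\alpha)$, $\alpha<\cont$, list all pairs $(y,i)\in Y\times\omega$ such that $B_i$ reaches $y$. Let $(U^{\alpha,n}_m)_{n,m\in\omega}$, $\alpha<\cont$, list all double sequences of open subsets of $\PE$. Put $X_\alpha=\{x_\beta:\beta<\alpha\}$. Call $\alpha$ {\em active} if for every $n$ the sequence $(U^{\alpha,n}_m)_m$ is admissible and each point of $X_\alpha$ lies in almost all of its terms.

At an active stage $\alpha$ we will choose $g_\alpha\in\omega^\omega$ and put $\sH_\alpha=\{U^{\alpha,n}_{g_\alpha(n)}: n\in\omega\}$. At every stage $\alpha$ we will choose $x_\alpha\in B_{i_\alpha}\cap Z_{y_\alpha}$. We maintain the following:
\begin{equation} \label{inv}
\text{$\sH_\beta[F]$ is rich for all active $\beta\leq\alpha$ and all finite $F\subseteq X_{\alpha+1}$.} \tag{$**$}
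\end{equation}

Suppose $\alpha$ is active. For finite $F\subseteq X_\alpha$ and $r\in\omega$, consider the set of $g\in\omega^\omega$ such that $\{U^{\alpha,n}_{g(n)}: n\in\omega\}$ has an $r$-large subfamily all of whose members contain $F$. This set is open. It is also dense: given $g\res k$, delete from each sequence the finitely many terms which do not contain $F$, and apply Lemma~\ref{large} with $N=\omega\setminus k$. There are fewer than $\cont$ such sets, and we take $g_\alpha$ in all of them.

Whether or not $\alpha$ is active, $\sH_\beta[F]$ is now rich for all active $\beta\leq\alpha$ and all finite $F\subseteq X_\alpha$. For each of these fewer than $\cont$ families, Lemma~\ref{rich} gives a comeager subset of $Z_{y_\alpha}$. We take $x_\alpha\in B_{i_\alpha}\cap Z_{y_\alpha}$ in all of them. Then \eqref{inv} holds, and the construction is complete.

Give $X$ the product topology. For each $y\in Y$ the set $X\cap Z_y$ is dense in $Z_y$. In particular every path is contained in a member of $X$. By Lemma~\ref{path}, I wins $G_1(\Gamma,\sO)$ using the clopen sets $U_e$.

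Finally, consider a sequence of $\gamma$-sequences of $X$. For some $\alpha$ they are the sequences $(U^{\alpha,n}_m\cap X)_m$, $n\in\omega$. If a level-open set $O$ reaches $y\in Y$, then there is an $x\in X\cap O\cap Z_y$, and for each $n$ this $x$ lies in almost all $U^{\alpha,n}_m$. So the sequences $(U^{\alpha,n}_m)_m$ are admissible, and $\alpha$ is active. By \eqref{inv}, $\sH_\alpha[F]$ is nonempty for every finite $F\subseteq X$. Hence the sets $U^{\alpha,n}_{g_\alpha(n)}\cap X$ form an $\omega$-cover of $X$.
\end{proof}

Since I uses clopen sets, the example transfers to the space $C_p(X)$ of continuous real functions with the topology of pointwise convergence. Let $\Omega_0$ be the family of subsets of $C_p(X)\setminus\{0\}$ having $0$ in their closure, and let $\Gamma_0$ be the family of countably infinite subsets of $C_p(X)\setminus\{0\}$ which converge to $0$.

\begin{corollary}
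If $\covM=\cont$, there is a set of reals $X$ such that $C_p(X)$ satisfies $\sS_1(\Gamma_0,\Omega_0)$ and I wins $G_1(\Gamma_0,\Omega_0)$.
\end{corollary}

\begin{proof}
Take $X$ from Theorem~\ref{reals}. Player I follows the strategy of Lemma~\ref{path}, replacing each $U_e$ by the characteristic function of its complement. The functions picked by II then all take the value $1$ at a common point.

Now suppose that for each $n$ the nonzero functions $f^n_m$ converge to $0$, and let $U^n_m=\{x: |f^n_m(x)|<2^{-n}\}$. If for infinitely many $n$ some $U^n_m$ equals $X$, the corresponding functions converge uniformly to $0$. Otherwise almost all of the sequences $(U^n_m)_m$ are $\gamma$-sequences, and we can select an $\omega$-cover from them. Each finite set is contained in infinitely many members of an $\omega$-cover, so the corresponding functions have $0$ in their closure.
\end{proof}

\section{Increasing Selections and the Restricted Menger Game} \label{sec:inc}

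The next theorem is the substitute for Pawlikowski's theorem in the case of $\gamma$-covers. It needs no separation axioms. The second step of the proof adapts the refinement argument of \cite{CFHJ}. The third treats the levels of a strategy as covers, as in the proof of Hurewicz's theorem in \cite{ST}.

\begin{theorem} \label{inc}
For any space $X$ the following are equivalent.
\begin{enumerate}
\item \label{i1} I does not win $G_1(\Gamma,\sO)$.
\item \label{i2} I does not win $G^*_{\fin}(\Gamma,\sO)$.
\item \label{i3} For any $\gamma$-sequences $(U^n_m)_m$, $n\in\omega$, there is a strictly increasing $g\in\omega^\omega$ with $X=\bigcup_n U^n_{g(n)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We noted in the introduction that (\ref{i1}) implies (\ref{i2}).

Assume (\ref{i2}), and let $\gamma$-sequences $(U^n_m)_m$ be given. Replacing $U^n_m$ by $\bigcap_{j\leq n}U^j_m$, we may assume $U^{n+1}_m\subseteq U^n_m$. We describe a strategy for I which builds $g$ along the run. Suppose $g\res t$ has been defined and II names $k$. Player I plays the family of sets $U^{t+k-1}_m$ with $m$ larger than all values of $g\res t$. Choose such an index $m$ for each of the $k$ sets picked by II, and list these indices in increasing order as $g(t),\dots,g(t+k-1)$. The set picked with index $g(n)$ is contained in $U^n_{g(n)}$. So a run of this strategy which I loses gives the required $g$.

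Assume (\ref{i3}), and suppose that $\sigma$ is a winning strategy for I in $G_1(\Gamma,\sO)$. We attach a position of $\sigma$ to each strictly increasing $s\in\omega^{<\omega}$, starting with the empty position. From the move of $\sigma$ at the position attached to $s$, choose a $\gamma$-sequence $(U_{s\conc m})$, indexed by the $m$ above all entries of $s$. To $s\conc m$ attach the position in which II has replied $U_{s\conc m}$. Let $H_s=\bigcup_{1\leq j\leq\lh(s)}U_{s\res j}$, where $\lh(s)$ is the length of $s$. As $\sigma$ is winning, $H_s\neq X$. For $m\geq n$ let
\[
V^n_m=\bigcap\{H_s : \lh(s)=n+1 \text{ and } s(n)=m\},
\]
and for $m<n$ let $V^n_m=\emptyset$. Since $s$ ranges over increasing sequences, the intersection is finite, and $V^n_m$ is a proper open set.

For each $x\in X$ the tree $\{s: x\notin H_s\}$ is finitely branching, so it has finitely many nodes of length $n+1$. Hence each $(V^n_m)_m$ is a $\gamma$-sequence. Let $g$ be given by (\ref{i3}). Then $V^n_{g(n)}\subseteq H_{g\res(n+1)}$ for all $n$, so II wins the run of $\sigma$ determined by $g$. This is a contradiction.
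\end{proof}

\begin{corollary}
For any space $X$ and any $f\colon\omega\to\omega\setminus\{0\}$, player I wins $G_f(\Gamma,\sO)$ iff I wins $G_1(\Gamma,\sO)$.
\end{corollary}

\begin{corollary}
On the spaces of Theorems~\ref{zfc} and~\ref{reals}, player I wins $G^*_{\fin}(\Gamma,\sO)$. These spaces satisfy $\sS_1(\Gamma,\sO)$, but the selections cannot always be made with increasing indices.
\end{corollary}

\section{Two Properties Characterized by Their Games} \label{sec:pos}

We first settle the remaining property of the Scheepers diagram.

\begin{theorem} \label{sfin}
A space $X$ satisfies $\sS_{\fin}(\Gamma,\Omega)$ iff I does not win $G_{\fin}(\Gamma,\Omega)$.
\end{theorem}

\begin{proof}
Assume $\sS_{\fin}(\Gamma,\Omega)$, and let $\sigma$ be a strategy for I. We attach a position $p_s$ to each $s\in\omega^{<\omega}$, with $p_\emptyset$ empty. Choose a $\gamma$-sequence $(U_{s,m})_m$ from the move of $\sigma$ at $p_s$, and let $p_{s\conc m}$ be the position in which II has replied $\{U_{s,0},\dots,U_{s,m}\}$. Let $V^k_m$ be the intersection of the sets $U_{s,m}$ over the finitely many $s$ whose length and entries are at most $k$. Each $(V^k_m)_m$ is a $\gamma$-sequence. So there is a $g\in\omega^\omega$ such that for every finite $F\subseteq X$ the set
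\[
A_F=\{k: F\subseteq V^k_m \text{ for some } m\leq g(k)\}
\]
is nonempty.

Choose $0=k_0<k_1<\cdots$ so that $g(k)\leq k_{j+1}$ whenever $k<k_j$. For $\epsilon\in\{0,1\}$ let $J_\epsilon=\bigcup_i[k_{2i+\epsilon},k_{2i+\epsilon+1})$. These two sets partition $\omega$, and $A_{F\cup F'}\subseteq A_F\cap A_{F'}$. Hence there is an $\epsilon$ such that $J_\epsilon$ meets every $A_F$.

Let II follow the branch $b(i)=k_{2i+\epsilon+2}$. Given a finite $F$, choose $i$ and $k\in A_F$ with $k_{2i+\epsilon}\leq k<k_{2i+\epsilon+1}$. The length and entries of $s=b\res i$ are at most $k$. So $F\subseteq V^k_m\subseteq U_{s,m}$ for some $m\leq g(k)\leq b(i)$, and II picks $U_{s,m}$ in round $i$. Thus $\sigma$ is not winning. The converse is immediate.
\end{proof}

An {\em $n$-cover} of $X$ is a family of open sets such that every set of at most $n$ points is contained in one of them. Following \cite{GM}, $X$ is a {\em strong $\gamma$-space} if there are $0<k_0<k_1<\cdots$ such that from any $k_i$-covers $\sU_i$ we can pick $U_i\in\sU_i$ with each point in almost all $U_i$. In round $n\geq1$ of the game $G_1(\{\sO_n\},\Gamma)$, player I plays an $n$-cover and II picks a member $U_n$. The run is won by II if each point lies in almost all $U_n$.

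One may instead allow only proper open sets, and ask that the set of selections be a $\gamma$-cover. For $T_1$ spaces this defines the same class. Indeed, suppose this version holds for $(k_i)$. Choose disjoint sets $Q_i\subseteq X$ with $|Q_i|=k_i+1$, and put $R_i=\bigcup_{j<i}Q_j$. If $\sU_i$ is a $(k_i+|R_i|)$-cover, then the families $\{U\setminus\{q\}: R_i\subseteq U\in\sU_i,\ q\in Q_i\}$ are pairwise disjoint $k_i$-covers by proper open sets. A $\gamma$-cover selected from them has no repetitions, and so gives a selection of the first kind. Conversely, the terms of a $\gamma$-sequence form a $\gamma$-cover. So for $T_3$ spaces the next theorem holds under either convention.

\begin{theorem} \label{strong}
A regular space $X$ is a strong $\gamma$-space iff I does not win $G_1(\{\sO_n\},\Gamma)$.
\end{theorem}

\begin{proof}
If I does not win, then $X$ is a strong $\gamma$-space with $k_i=i+1$. Conversely, let $(k_i)$ witness that $X$ is a strong $\gamma$-space, and let $\sigma$ be a strategy for I. All positions below are consistent with $\sigma$. By {\em block $i$} we mean the rounds $n$ with $k_i\leq n<k_{i+1}$.

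Let $P$ be a nonempty finite set of positions at the start of block $i$. A {\em continuation} of $P$ is a function $c$ which extends each $p\in P$ to a position $c(p)$ at the start of block $i+1$. Let $V_c$ be the intersection of all the sets which II picks during block $i$ in the positions $c(p)$, $p\in P$. The sets $V_c$ form a $k_i$-cover, since every move of I in this block is one.

Let $\sG(P)$ be the family of open sets $O$ for which there is a finite set $C$ of continuations of $P$ such that every subset of $\overline{O}$ of size at most $k_i$ lies in some $V_c$ with $c\in C$. Every finite $F\subseteq X$ is contained in a member of $\sG(P)$. To see this, choose a finite $C$ which works for the subsets of $F$. For each $x\in F$, use regularity to find an open $O_x\ni x$ such that $\overline{O_x}\subseteq V_c$ whenever $c\in C$ and $x\in V_c$. Then $C$ works for $O=\bigcup_{x\in F}O_x$.

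Fix a position $p_0$ at the start of block $0$, and let $P_\emptyset=\{p_0\}$. Suppose $s\in\omega^{<\omega}$ and $P_s$ is a nonempty finite set of positions at the start of block $\lh(s)$. The family $\sG(P_s)$ is an $n$-cover for every $n$, so it contains a sequence $(O_{s\conc m})_m$ with each point in almost all terms. Let $C_{s\conc m}$ witness that $O_{s\conc m}\in\sG(P_s)$, and put
\[
P_{s\conc m}=\{c(p): c\in C_{s\conc m},\ p\in P_s\}.
\]
As in \cite[Theorem 27]{ScheepersI}, we now select at all nodes at once. The strong $\gamma$-property, applied to the countably many families $\{O_{s\conc m}: m\in\omega\}$, gives numbers $m_s$ such that each point lies in $O_{s\conc m_s}$ for almost all $s$. Let $s_0=\emptyset$ and $s_{i+1}=s_i\conc m_{s_i}$, and write $O_i=O_{s_{i+1}}$ and $C_i=C_{s_{i+1}}$. Each point lies in almost all $O_i$.

The family $\{V_c\cup(X\setminus\overline{O_i}): c\in C_i\}$ is a $k_i$-cover. So there are $c_i\in C_i$ such that each point lies in almost all of the sets $V_{c_i}\cup(X\setminus\overline{O_i})$, and hence in almost all $V_{c_i}$. Define $p_{i+1}=c_i(p_i)$, noting that $p_i\in P_{s_i}$ by induction. In the resulting run, every set picked in block $i$ contains $V_{c_i}$. So II wins this run.
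\end{proof}

\section{Open Questions} \label{sec:oq}

The spaces of Theorem~\ref{zfc} are not Hausdorff, and the proof of Theorem~\ref{reals} uses $\covM=\cont$ to choose both the points and the selections. We do not know whether the two restrictions can be removed together.

\begin{question}
Is there in $\zfc$ a Hausdorff space satisfying $\sS_1(\Gamma,\sO)$ on which I wins $G_1(\Gamma,\sO)$? Is there in $\zfc$ a set of reals satisfying $\sS_1(\Gamma,\Omega)$ on which I wins $G_1(\Gamma,\Omega)$?
\end{question}

Theorem~\ref{inc} concerns only player I, while the theorem of \cite{CFHJ} for open covers of Hausdorff spaces applies to both players.

\begin{question}
If II wins $G^*_{\fin}(\Gamma,\sO)$ on a Hausdorff space, must II win $G_1(\Gamma,\sO)$?
\end{question}

\end{document}
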